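\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}

\title{A Short Proof That Two-Round Voting\\ Reaches the Informed Majority Decision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-round voting, a non-binding poll precedes a majority vote between two alternatives whose merits depend on a hidden state. The main theorem of Han, Schoenebeck, Tao, and Xia (2025) says that every $o(1)$-strong Bayes Nash equilibrium of this game selects, with probability tending to one, the alternative that a fully informed majority would select. We give a three-paragraph proof that covers general utilities and arbitrary strategy profiles. It uses a single deviation, whose outcome is fixed first and whose coalition is chosen afterwards. The proof gives an explicit bound for every number of voters, and it closes a gap in the original argument. The utility identity behind it also gives short proofs of the other three theorems of that paper.
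\end{abstract}

\section{Introduction}

Why should a straw poll lead strategic voters to a good decision? Suppose a town must accept ($\bA$) or reject ($\bR$) a flood barrier. \emph{Friendly} residents want it in any case, and \emph{unfriendly} residents oppose it in any case. Neither bloc is a majority. The remaining, \emph{contingent} residents want it only if the flood risk is high, and everyone has a private signal about that risk. The town would like to reach the \emph{informed majority decision}, the one it would make if the risk were known.

\citet{HSTX25} propose to hold a poll, announce its tally, and then vote. Their main theorem states that in a large electorate, every profile that is approximately stable against coalitions reaches the informed majority decision with high probability.

Their proof has two parts. If both blocs vote for their favorites in the binding round, the contingent voters can overturn a bad profile by themselves. Otherwise they need one bloc as an ally. For this case the proof builds two further deviations, $\Sigma_F$ with the friendly bloc and $\Sigma_U$ with the unfriendly bloc. In each, the deviators report their signals in the poll and then compare the tally with the midpoint of its two conditional means. A separate lemma about subsequences of profiles is meant to show that one of the two blocs accepts its offer.

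\begin{center}
\textbf{Can \emph{one} deviation rule out \emph{every} bad profile?}
\end{center}

More than length is at stake. The two deviations produce different polls, and each bloc may dislike the one it is offered.

\begin{ex}[Both allies can refuse]\label{ex:refuse}
Let the number $n$ of voters be an odd multiple of $5$, with $0.4n$ voters in each bloc. The two states are equally likely, and signals are always correct. A bloc member's expected utility is the probability that her favorite wins. In the poll, friendly voters choose $\bA$ with probability $0.1$ and unfriendly voters with probability $0.9$, ignoring their signals. In the binding round everyone tosses a fair coin, so $\bA$ wins with probability $1/2$ in each state.

Under $\Sigma_F$, the midpoint is $0.66n$. The tally never reaches it when the risk is low, and falls short of it with positive probability when the risk is high. So $\bA$ wins with probability less than $1/2$, and the friendly bloc refuses. Under $\Sigma_U$, the midpoint is $0.34n$. The tally always reaches it when the risk is high, and reaches it with positive probability when the risk is low. So $\bA$ wins with probability more than $1/2$, and the unfriendly bloc refuses too.\hfill$\square$
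\end{ex}

\subsection{Our Contribution}

The answer is yes: \emph{let the ally deviate only in the binding round}. The contingent voters alone can make the poll reveal the state, and the ally merely supplies the votes to act on it. The outcome is then the same whichever bloc is the ally. We may therefore look at the outcome first. If it makes $\bA$ more likely than before, we recruit the friendly bloc, and if less likely, the unfriendly bloc. A one-line identity shows that the recruits do not lose.

This proves the main theorem in its general-utility form (Theorem~\ref{thm:good}). The split into two kinds of profiles, the deviations $\Sigma_F$ and $\Sigma_U$, the lemma that chooses between them, and all subsequences disappear. The conclusion also becomes quantitative: an $\varepsilon$-strong equilibrium errs with probability at most $\varepsilon+\exp(-\Omega(n))$.

The same identity shortens the proofs that natural equilibria exist (Theorems~\ref{thm:sincere}--\ref{thm:one}). The original analysis of possible coalitions has two cases and two claims with further subcases, and we replace it with one inequality. For sincere voting we need neither the explicit threshold nor the Kullback--Leibler calculation that locates it. The only outside result we use is Hoeffding's inequality.

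\subsection{Related Work and Discussion}

Voting as a way to pool information goes back to \citet{Con}. \citet{AB} observe that voting one's signal need not be an equilibrium, and \citet{FP} show that large elections can aggregate information nonetheless. The coalitional model used here is due to \citet{ST}. \citet{HSTX23} characterize its one-round equilibria under the restriction that both blocs vote for their favorites. \citet{DTW} and \citet{HSTX25b} study two groups with opposed preferences, one of which is a majority by itself. None of these results covers unrestricted two-round profiles.

The closest work is \citet{HSTX25}, which contains the only earlier argument for the theorem that we know. A recent dissertation by \citet{Han} belongs to the same line of research. We have not examined its proofs, and our comparisons and statement numbers refer to the arXiv paper.

Several ingredients are borrowed. Step~1 of our main proof is the poll that \citet{HSTX25} use in their first case. The plan of recruiting a bloc, using the fact that its stake is larger in one state than in the other, is also theirs. That a change favored by the middle of an electorate is also favored by one of its wings is familiar from median voter theory \citep{Black,Roth}; see \citet{KLR} for lotteries. Our Lemma~\ref{lem:stable} streamlines an argument that began with \citet{ST}. What we add is the deviation whose outcome does not depend on the ally, the use of identity~\eqref{eq:gain} in place of the case analyses, and the direct treatment of sincere voting.

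\section{Preliminaries}

We use the model of \citet{HSTX25} with the general utilities of their Section~6. Their 0-1 model is the case $B=1$.

\paragraph{Alternatives, States, and Signals.}
There are $n$ agents and two alternatives, $\bA$ and $\bR$. A hidden state $W\in\{H,L\}$ has prior probabilities $P_H,P_L>0$. Given $W=k$, the agents' signals are independent, and each is $h$ with probability $P_{hk}$ and $l$ otherwise. We assume $\Delta=P_{hH}-P_{hL}>0$.

\paragraph{Utility and Types of Agents.}
Agent $i$ has a utility $v_i:\{H,L\}\times\{\bA,\bR\}\to\{0,\dots,B\}$ with $v_i(H,\bA)\ge v_i(L,\bA)$ and $v_i(L,\bR)\ge v_i(H,\bR)$. Put
\[
w_i^k=v_i(k,\bA)-v_i(k,\bR),\qquad s_i=w_i^H-w_i^L .
\]
Every agent is \emph{friendly} ($w_i^H,w_i^L>0$), \emph{unfriendly} ($w_i^H,w_i^L<0$), or \emph{contingent} ($w_i^H>0>w_i^L$). The first two types are called \emph{predetermined}. Note that
\[
1\le |w_i^k|\le B,\qquad 0\le s_i\le 2B .
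\]
The three types form sets $F,U,C$ of sizes $n_F=\lfloor\alpha_Fn\rfloor$, $n_U=\lfloor\alpha_Un\rfloor$, and $n_C=n-n_F-n_U\ge\alpha_Cn$, where $\alpha_C=1-\alpha_F-\alpha_U$. The prior, the signal distributions, the fractions, and $B$ stay fixed as $n$ grows.

\paragraph{Informed Majority Decision.}
We assume $\alpha_F,\alpha_U<1/2$.\footnote{The model section of \citet{HSTX25} words this with weak inequalities, but their proof of the main theorem uses the strict ones. Strictness cannot simply be dropped. If $\alpha_F=\alpha_U=1/2$, $B=1$, and $n$ is even, then voting for one's favorite is an exact equilibrium whose outcome ignores the state.} Then $\alpha_C>0$, and both $C\cup F$ and $C\cup U$ are strict majorities. The informed majority decision is thus $\bA$ in state $H$ and $\bR$ in state $L$. We call the other alternative \emph{wrong}.

\paragraph{$\varepsilon$-strong Bayes Nash Equilibrium (BNE).}
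Let $u_i(\Sigma)$ be the ex-ante expected utility of agent $i$ under a strategy profile $\Sigma$. A \emph{deviation} by a group $D$ is a profile $\Sigma'$ that agrees with $\Sigma$ outside $D$, and the \emph{gain} of agent $i$ is $G_i=u_i(\Sigma')-u_i(\Sigma)$. For $\varepsilon\ge0$, the profile $\Sigma$ is an \emph{$\varepsilon$-strong BNE} if no group $D$ has a deviation with $G_i\ge0$ for all $i\in D$ and $G_i>\varepsilon$ for some $i\in D$.

\paragraph{Hoeffding's Inequality.}
If $X$ is a sum of $n$ independent random variables with values in $[0,1]$ and $t\ge0$, then each of $\Pr[X\ge \mathbb{E}X+t]$ and $\Pr[X\le \mathbb{E}X-t]$ is at most $\exp(-2t^2/n)$ \citep{Hoef}.

\section{Two-Round Voting and Equilibria}

\paragraph{Mechanism and Strategies.}
After seeing her signal, each agent votes for $\bA$ or $\bR$ in a poll. The number $x$ of poll votes for $\bA$ is announced. Everyone then votes again, and the majority of this second round wins. Ties are broken by a fixed, possibly biased or deterministic, coin. A strategy gives the probability of voting for $\bA$ in the poll as a function of the signal, and in the second round as a function of the signal and $x$. Agents randomize independently. An agent votes \emph{informatively} if she votes for $\bA$ on $h$ and for $\bR$ on $l$.

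\paragraph{Expected Utility and Fidelity.}
The two ways to err have probabilities
\[
e_H(\Sigma)=\Pr[W=H,\ \bR\text{ wins}],\qquad e_L(\Sigma)=\Pr[W=L,\ \bA\text{ wins}].
\]
The \emph{error} is $e(\Sigma)=e_H(\Sigma)+e_L(\Sigma)$, and the \emph{fidelity} is $1-e(\Sigma)$. Expected utility is
\[
u_i(\Sigma)=P_Hv_i(H,\bA)+P_Lv_i(L,\bR)-\bigl[w_i^He_H(\Sigma)-w_i^Le_L(\Sigma)\bigr].
\]
For a contingent agent the bracket lies between $e(\Sigma)$ and $Be(\Sigma)$. Hence a move from $\Sigma$ to $\Sigma'$ gives
\begin{equation}\label{eq:cont}
G_i\ \ge\ e(\Sigma)-Be(\Sigma')\qquad\text{for } i\in C.
\end{equation}
Let $g_k=e_k(\Sigma)-e_k(\Sigma')$, and let $d=\Pr_{\Sigma'}[\bA\text{ wins}]-\Pr_{\Sigma}[\bA\text{ wins}]$. Since $\Pr[\bA\text{ wins}]=P_H-e_H+e_L$, we have $d=g_H-g_L$. Substituting this into $G_i=w_i^Hg_H-w_i^Lg_L$ gives, for every agent,
\begin{equation}\label{eq:gain}
G_i\ =\ s_i\,g_H+w_i^L\,d\ =\ s_i\,g_L+w_i^H\,d .
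\end{equation}

\subsection{Equilibria in Two-Round Voting}

Our theorems are numbered as in \citet{HSTX25}, and each implies both the 0-1 version and the general version stated there. Write
\[
\eta_n=\exp\bigl(-\alpha_C^2\Delta^2n/2\bigr).
\]

\begin{thm}[Every equilibrium is good]\label{thm:good}
For every $n$ and every $\varepsilon\ge0$, every $\varepsilon$-strong BNE $\Sigma$ of the two-round game satisfies
\[
e(\Sigma)\le\varepsilon+B\eta_n .
\]
In particular, if $\Sigma_n$ is an $\varepsilon_n$-strong BNE with $\varepsilon_n\to0$, then the fidelity of $\Sigma_n$ tends to $1$.
\end{thm}

The next two theorems show that such equilibria exist and can be natural.

\begin{dfn}
In an \emph{informative + threshold} profile, predetermined agents vote for their favorites in both rounds. Each contingent agent $i$ votes informatively in the poll, and then votes for $\bA$ exactly when $x\ge x_i^*$. (Using $x>x_i^*$ instead changes nothing below.) The profile is \emph{informative + sincere} if each contingent agent's second vote goes to an alternative of highest expected utility given her signal and $x$, whenever that observation has positive probability.
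\end{dfn}

Sincere voting is indeed a threshold rule, as we check in the proof.

\begin{thm}[Informative + sincere]\label{thm:sincere}
Every informative + sincere profile has error at most $B\eta_n$ and is a $2B^2(B+1)\eta_n$-strong BNE.
\end{thm}

\begin{thm}[Informative + threshold]\label{thm:threshold}
Let $\delta>0$. Every informative + threshold profile with
\[
n_F+n_CP_{hL}+\delta n\ \le\ x_i^*\ \le\ n_F+n_CP_{hH}-\delta n\qquad\text{for all } i\in C
\]
has error at most $\exp(-2\delta^2n)$ and is a $2B(B+1)\exp(-2\delta^2n)$-strong BNE.
\end{thm}

\citet{HSTX25} call a sequence of profiles \emph{constantly separable} if this condition holds with a fixed $\delta$ for all large $n$. Both bounds then tend to zero. One example is the ``surprisingly popular'' threshold $x_i^*=\mathbb{E}x$, named after \citet{PSM}, for which $\delta=\alpha_C\Delta\min\{P_H,P_L\}$ works.

\subsection{Proof of Theorem~\ref{thm:good}}\label{sec:main}

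Suppose $e(\Sigma)>\varepsilon+B\eta_n$. We construct a deviation showing that $\Sigma$ is not an $\varepsilon$-strong BNE.

\paragraph{Step 1: the poll.}
All predetermined agents keep their poll strategies. Let $z$ be the expected number of their poll votes for $\bA$ in state $H$, minus that number in state $L$. The contingent agents vote informatively if $z\ge0$, and opposite to their signals otherwise. The means $\mu_k=\mathbb{E}[x\mid W=k]$ then satisfy
\[
|\mu_H-\mu_L|=|z|+n_C\Delta\ \ge\ \alpha_C\Delta n .
\]
Let $r(x)=\bA$ if $x$ is nearer to $\mu_H$ than to $\mu_L$, and $r(x)=\bR$ otherwise. Given the state, the poll votes are independent, and $r(x)$ is wrong only if $x$ strays from its mean by at least $\alpha_C\Delta n/2$ towards the other mean. By Hoeffding's inequality, this has probability at most $\eta_n$.

\paragraph{Step 2: the ally.}
With this poll, let $d=\Pr[r(x)=\bA]-\Pr_\Sigma[\bA\text{ wins}]$. Take $D=C\cup F$ if $d\ge0$, and $D=C\cup U$ otherwise. In the deviation $\Sigma'$, the poll is run as in Step~1, and all members of $D$ vote for $r(x)$ in the second round. Either choice of $D$ is a strict majority, so the winner is $r(x)$. Hence $e(\Sigma')\le\eta_n$, and $d$ is the quantity that appears in~\eqref{eq:gain}.

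\paragraph{Step 3: the gains.}
By~\eqref{eq:cont}, every contingent agent gains more than $\varepsilon$. Also $g_H+g_L=e(\Sigma)-e(\Sigma')>0$ and $g_H-g_L=d$. If $d\ge0$, then $g_H>0$, and \eqref{eq:gain} gives $G_i=s_ig_H+w_i^Ld\ge0$ for all $i\in F$. If $d<0$, then $g_L>0$, and \eqref{eq:gain} gives $G_i=s_ig_L+w_i^Hd\ge0$ for all $i\in U$. So no member of $D$ loses, and $\Sigma$ is not an $\varepsilon$-strong BNE.\hfill$\square$

\paragraph{Remarks on Theorem~\ref{thm:good}.}
The coefficient of $\varepsilon$ cannot be lowered. When $\alpha_C=1$ and $B=1$, every agent's utility is the fidelity, so every profile $\Sigma$ is an $e(\Sigma)$-strong BNE.

Lemma~1 of \citet{HSTX25} asserts that, along a subsequence of bad profiles, one bloc weakly gains from \emph{every} sequence of profiles whose fidelity tends to one. Example~\ref{ex:refuse} contradicts this, since both $\Sigma_F$ and $\Sigma_U$ have fidelity tending to one. Step~3 needs a willing bloc for only one outcome, so the difficulty does not arise.

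\subsection{Proof of Theorem~\ref{thm:sincere} and Theorem~\ref{thm:threshold}}

We first reduce both theorems to their error bounds.

\begin{lem}\label{lem:stable}
Suppose that, by deviating from $\Sigma$, no subset of $F$ can raise $\Pr[\bA\text{ wins}]$ and no subset of $U$ can lower it. Then $\Sigma$ is a $2B(B+1)e(\Sigma)$-strong BNE.
\end{lem}

\begin{proof}
Write $e=e(\Sigma)$, and let $D$ deviate so that none of its members loses. If $d>0$, then $D$ contains an agent $j\notin F$, who has $w_j^L\le-1$. If $d<0$, then $D$ contains an agent $j\notin U$, who has $w_j^H\ge1$. Since $g_H,g_L\le e$, in both cases \eqref{eq:gain} gives
\[
0\le G_j\le 2Be-|d| .
\]
Thus $|d|\le2Be$, which also holds if $d=0$. By~\eqref{eq:gain} again, every agent has $G_i\le 2Be+B|d|\le2B(B+1)e$.
\end{proof}

Every informative + threshold profile meets the hypothesis. Friendly agents already vote for $\bA$ twice. For any fixed signals, their deviation can only lower $x$, and so can only remove second-round votes for $\bA$, whether their own or those of contingent agents. The unfriendly side is symmetric. It remains to bound the errors.

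\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
In state $k$ the mean of $x$ is $\mu_k=n_F+n_CP_{hk}$. If $x>\mu_H-\delta n$, the majority $C\cup F$ votes for $\bA$. If $x<\mu_L+\delta n$, the majority $C\cup U$ votes for $\bR$. By Hoeffding's inequality, the winner is wrong with probability at most $\exp(-2\delta^2n)$ in each state.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sincere}]
Let $\pi_k(x)$ be the joint probability of state $k$ and tally $x$. Given $x$, a contingent agent holds signal $h$ with probability $(x-n_F)/n_C$ in either state, so her own signal adds nothing to $x$. Her sincere vote therefore compares $w_i^H\pi_H(x)$, in favor of $\bA$, with $|w_i^L|\pi_L(x)$, in favor of $\bR$. In state $k$, the count $x-n_F$ is binomial with parameters $n_C$ and $P_{hk}$. Hence the ratio $\pi_H(x)/\pi_L(x)\in[0,\infty]$ is nondecreasing over the possible tallies, and sincere voting is a threshold rule.

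If $\bR$ can win at tally $x$, then some contingent agent votes for it, so $\pi_H(x)\le B\pi_L(x)$. Likewise, if $\bA$ can win, then $\pi_L(x)\le B\pi_H(x)$. The winner depends only on $x$ and the tie-breaking coin, so
\[
e(\Sigma)\le B\sum_x\min\{\pi_H(x),\pi_L(x)\}.
\]
Any rule that picks an alternative from $x$ is wrong with probability at least this sum. The rule $r$ from Step~1 of Section~\ref{sec:main}, with $z=0$, is wrong with probability at most $\eta_n$. Therefore $e(\Sigma)\le B\eta_n$.
\end{proof}

\section{One-Round Equilibria Survive the Poll}

The one-round game is the same game without the poll, and \eqref{eq:cont} holds in it as well. A one-round profile is \emph{regular} if all predetermined agents vote for their favorites.

\begin{thm}\label{thm:one}
Let $\hat\Sigma_n$ be a regular $\varepsilon_n$-strong BNE of the one-round game, with $\varepsilon_n\to0$. Let $\Sigma_n$ be any two-round profile in which the agents ignore $x$ and play $\hat\Sigma_n$ in the second round. Then $\Sigma_n$ is an $o(1)$-strong BNE.
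\end{thm}

\begin{proof}
In $\Sigma_n$ nobody reacts to the poll, and predetermined agents already vote for their favorites in the second round. So Lemma~\ref{lem:stable} applies, and it suffices to show that $e(\Sigma_n)=e(\hat\Sigma_n)$ tends to zero. This fact and the idea of the following deviation are due to \citet{HSTX23}.

Let $m=n/2-\max\{n_F,n_U\}=\Omega(n)$ and $p=(P_{hH}+P_{hL})/2$. In the one-round game, let each contingent agent switch to voting for $\bA$ with probability
\[
\frac{n/2-n_F+m\,(\mathbf{1}[\text{her signal is }h]-p)}{n_C},
\]
which lies in $[0,1]$ by the choice of $m$. The expected number of votes for $\bA$ becomes $n/2+m\Delta/2$ in state $H$ and $n/2-m\Delta/2$ in state $L$. By Hoeffding's inequality, the new error is at most $\exp(-m^2\Delta^2/(2n))$. Since $\hat\Sigma_n$ is an $\varepsilon_n$-strong BNE, \eqref{eq:cont} gives $e(\hat\Sigma_n)\le\varepsilon_n+B\exp(-m^2\Delta^2/(2n))\to0$.
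\end{proof}

\section{Conclusion and Future Work}

Two-round voting separates learning the state from acting on it. The contingent agents can learn the state without help, and either bloc can supply the votes to act. Because both blocs would deliver the same outcome, one of them is always willing. Identity~\eqref{eq:gain} relies on there being two states, and it would be interesting to know which preferences over more states still guarantee a willing ally.

\end{document}
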